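\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bq}{\bar q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A local limit theorem for critical multitype branching]{Critical multitype branching: a local limit theorem and the ancestry of an arbitrary population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem for critical multitype branching processes. Its relative error tends to zero uniformly over all populations whose size is at most of the typical order, however unlikely their composition. The law of generation $n$ is given by an explicit convolution series in the stationary measure. The type space is general, subject to two conditions that hold for every primitive process with finitely many types. The offspring law need only have finite variance or satisfy Slack's condition of regular variation. For finitely many types and exponential moments, we evaluate the series in every interior direction. We then describe the past given an arbitrary present: all ancestral lines follow the retrospective mutation chain and, for finite variance, the population size follows a mixture of squared Bessel bridges.
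\end{abstract}

\maketitle

\section{Introduction}

A critical multitype branching process that has survived for a long time is, to first order, one-dimensional. If the offspring variances are finite, the size of generation $n$ is roughly $n$ times an exponential variable, and its composition is close to the left Perron--Frobenius eigenvector of the mean matrix \cite{Mu,JS}. This picture has been carried over to infinite variances \cite{Sl,Va,GH} and to general type spaces \cite{HH,HKM}. Baake, Cordero, Mellis and Wachtel \cite{BCMW} recently added an account of the past. They show that the $h$-transformed process is close to a squared Bessel process along the eigenvector, and that the types on ancestral lines follow the retrospective mutation chain known from the supercritical case \cite{GB}. These results concern a \emph{typical} present. They give neither the probability of a particular observed population nor its history.

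For a single type, that probability is provided by the local limit theorem of Kesten, Ney and Spitzer \cite{KNS}, which Nagaev and Wachtel \cite{NW} established under finite variance alone. Versions with immigration and in varying environment have just appeared \cite{STW,XZ}. For $d$ types, the local results known to us concern a fixed state $z$. There is an essentially unique stationary measure $\mu$ \cite{OS,Ho}, and the probability of $z$ at time $n$ is asymptotically proportional to $\mu(z)$, see \cite{Na} and \cite[Sec.~3]{Pe}. If $z$ grows with $n$, a new difficulty appears: most states of size $O(n)$ have an atypical composition. Their probabilities may be exponentially small and depend on the entire offspring law. Estimates with an additive error cannot see these states, and second moments do not permit an exponential change of measure.

We show that one formula nevertheless covers all of them. For finite variance it reads
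\begin{equation}\label{intro}
\PP_x(Z_n=z)\sim\frac{u(x)}{Qn^2}\Big(\mu(z)-\frac{\mu^{*2}(z)}{n}+\frac{\mu^{*3}(z)}{n^2}-\cdots\Big),
\end{equation}
uniformly over all $z$ of size $O(n)$ in the support of $\mu$. Here $u$ is the right eigenvector, $Q$ the usual variance constant, and $*$ denotes convolution. No higher moments and no arithmetic conditions are needed. The result extends to infinite variance and to general type spaces, where it compares two measures on the space of configurations.

The proof runs backward in time. Its main step is to show that, whatever population $z$ is observed in a stationary family tree, the expected number of its ancestors $n$ generations ago is at most $1+C|z|/n$ (for finite variance). This yields the inequality $\mu^{*2}(z)\le C|z|\mu(z)$, and \eqref{intro} becomes an inclusion--exclusion formula for the event that there is exactly one such ancestor.

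We proceed as follows. Section~\ref{prelim} introduces the process, its reduced tree and the stationary tree. In Section~\ref{secllt} we prove the local limit theorem and deduce the theorem of \cite{KNS,NW} for the population size on general type spaces. In Section~\ref{secsharp} we make \eqref{intro} explicit under exponential moments. Section~\ref{secpast} carries the description of the past in \cite{BCMW} over to an arbitrary present.

\section{Preliminaries}\label{prelim}

\subsection{The process}
Let $E$ be a standard Borel space of types. A \emph{population} is a finite counting measure $z$ on $E$, and $\cZ$ is the set of non-zero populations. We write $|z|=z(E)$, $\la zg=\int g\,dz$ and $s^z=\prod_{x\in z}s(x)$. Individuals reproduce independently, with a law depending on their type, and $Z_n$ is the population in generation $n$. Under $\PP_x$ there is one founder of type $x$, and under $\PP_z$ we have $Z_0=z$. Put $f_n(s)(x)=\EE_x[s^{Z_n}]$ and $\bM(x,\cdot)=\EE_x[Z_1]$.

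The process is \emph{critical}: there are a bounded function $u>0$ and a probability measure $v$ with $\bM u=u$, $v\bM=v$ and $\la vu=1$. Let $\PP_v=\int v(dx)\PP_x$. The \emph{retrospective mutation chain} has the kernel $\bP(x,dy)=\bM(x,dy)u(y)/u(x)$ and the invariant law $\alpha(dx)=u(x)v(dx)$. The following assumptions are in force throughout.
\begin{enumerate}
\item[(A1)] $\sup_x\|\bP^n(x,\cdot)-\alpha\|_{\rm TV}\to0$. This supremum is then $O(\vartheta^n)$ for some $\vartheta\in(0,1)$.
\item[(A2)] For some $D\ge1$ and all $x$, one has $\PP_x(Z_1\in\cdot)\le Du(x)\PP_v(Z_1\in\cdot)$ on $\cZ$.
\item[(A3)] The function $\psi(t)=\EE_v[(1-tu)^{Z_1}-1+t\la{Z_1}u]$ is positive and regularly varying at $0$, with index $1+\beta$ for some $\beta\in(0,1]$.
\end{enumerate}
We speak of \emph{finite variance} if
\[Q=\tfrac12\EE_v\big[\la{Z_1}u^2-\la{Z_1}{u^2}\big]\in(0,\infty).\]
In that case $\psi(t)\sim Qt^2$, so (A3) holds with $\beta=1$.

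\begin{remark}
If $E$ is finite and $\bM$ is primitive, then (A1) holds, and so does (A2) with $D=1/\min_x\alpha(x)$. Only (A3) remains, which is the hypothesis of the weak limit theorems in \cite{Sl,Va,GH}. For general $E$, suppose that an individual first moves or dies according to a sub-Markov kernel bounded above and below by multiples of a product $a(x)\lambda(dy)$, and then reproduces in an arbitrary way depending on its new type. Then $\PP_x(Z_1\in\cdot)\asymp u(x)\PP_v(Z_1\in\cdot)$ on $\cZ$, which gives (A1) and (A2). We do not claim (A2) for diffusions that branch in continuous time.
\end{remark}

The positive constants $c,C$ may depend on the offspring laws and on parameters that have been fixed, but not on types, populations or generations. For measures, $\nu=(1+O(\eta))\nu'$ means $(1-C\eta)\nu'\le\nu\le(1+C\eta)\nu'$, and similarly for $o(1)$. We use standard facts on regular variation from \cite{BGT}.

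Let $\|g\|=\sup|g|/u$. For $w\colon E\to[0,1]$ put $Tw=1-f_1(1-w)$ and $Rw=\bM w-Tw$. If each child of type $y$ is marked with probability $w(y)$, and $S$ counts the marks, then $Tw(x)=\PP_x(S\ge1)$ and $Rw(x)=\EE_x[(S-1)^+]$. So $T$ and $R$ are monotone, and $\la v{R(tu)}=\psi(t)$. Assumptions (A1) and (A2) give $\bM(x,\cdot)\le Du(x)v$ and
\begin{equation}\label{ops}
\|\bM^ng-\la vgu\|\le C\vartheta^n\|g\|,\quad \|Tw\|\le D\la v{Tw},\quad\|Rw\|\le D\la v{Rw}.
\end{equation}
Let $q_n(x)=\PP_x(Z_n\ne0)=T^n\one(x)>0$ and $\bq_n=\la v{q_n}$. The next lemma is classical in substance, cf.\ \cite{Sl,HH}.

\begin{lemma}\label{lemq}
One has
\begin{equation}\label{qn}
\bq_n-\bq_{n+1}\sim\psi(\bq_n)\sim\frac{\bq_n}{\beta n}\qquad\text{and}\qquad\|q_n/\bq_n-u\|=O(1/n).
\end{equation}
In particular, $\bq_n$ is regularly varying with index $-1/\beta$. Moreover, $n\bq_n\le Cm\bq_m$ for $n\ge m/2>0$. For large $m$,
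\begin{equation}\label{lower}
T^n(\lambda\bq_mu)\ge\lambda(1-C\lambda^{\beta/2})\bq_mu,\qquad n\le m,\quad0<\lambda\le1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta_n=\bq_n-\bq_{n+1}=\la v{Rq_n}$. Iterating $q_{n+1}=\bM q_n-Rq_n$ and using \eqref{ops}, we get for $n\ge1$
\begin{equation}\label{perp}
\|q_{n+l}-\bq_{n+l}u\|\le C\vartheta^l\bq_n+C\sum_{k<l}\vartheta^{l-k}\delta_{n+k}.
\end{equation}
We have $\delta_n=o(\bq_n)$. This is clear if $\bq_n\not\to0$, and follows from $\delta_n\le\psi(D\bq_n)$ otherwise. Letting $n$ and then $l$ tend to infinity in \eqref{perp} shows that $\|q_n/\bq_n-u\|\to0$. Hence eventually $\delta_n\ge\psi(\bq_n/2)$, which forces $\bq_n\to0$, and monotonicity of $R$ gives $\delta_n\sim\psi(\bq_n)$. Thus $\int_{\bq_{n+1}}^{\bq_n}dt/\psi(t)\to1$, and Karamata's theorem yields $n\sim\bq_n/(\beta\psi(\bq_n))$. The rate in \eqref{qn} now follows from \eqref{perp} with $n=1$.

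Since $\psi''$ is non-increasing, so is $\psi(t)/t^2$. Therefore $n\bq_n\sim\bq_n^2/(\beta\psi(\bq_n))$ is equivalent to a non-increasing sequence. Finally, $w=\lambda\bq_mu$ satisfies $T^kw\le w$ for all $k$, so $T^nw\ge w-nD\psi(\lambda\bq_m)u$. Potter's bound $\psi(\lambda\bq_m)\le C\lambda^{1+\beta/2}\psi(\bq_m)$ gives \eqref{lower}.
\end{proof}

\subsection{The reduced tree}
Under $\PP^n_x=\PP_x(\cdot\mid Z_n\ne0)$ and $\PP^n_v=\PP_v(\cdot\mid Z_n\neq0)$, we call generation $n$ the \emph{present} and generation $n-m$ \emph{level} $m$. Let $K_m$ be the population of individuals at level $m$ with descendants in the present, and let $N_m=|K_m|$. So $K_0=Z_n$ and $N_0\ge N_1\ge\dots\ge1$. The population $K_m$ is the \emph{$q_m$-thinning} of $Z_{n-m}$, in which an individual of type $x$ is kept with probability $q_m(x)$.

The sequence $K_n,\dots,K_0$ is again a branching process, the reduced process of \cite{FS}. An individual of type $x$ at level $m$ founds an independent tree with law $\PP_x^m$. We set
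\[\gamma_{n,m}=\PP_v^n(K_m\in\cdot),\qquad\gamma_n=\gamma_{n,0}.\]
Note that $\PP_v^n=\int\alpha_n(dx)\PP_x^n$ with $\alpha_n=q_nv/\bq_n=(1+O(1/n))\alpha$. By (A2) and \eqref{qn}, for large $n$,
\begin{equation}\label{dom}
\PP_x^n\le2D\,\PP_v^n\quad\text{on }\sigma(K_{n-1},\dots,K_0).
\end{equation}
We will use this repeatedly: \emph{an error in total variation for the types at level $n$ becomes a relative error for every event at lower levels.} Let $\Lambda_n(x,\cdot)$ be the law of the type in $K_n$ under $\PP_x^{n+1}$, restricted to $\{N_n=1\}$.

\begin{lemma}\label{lemmix}
For large $n$, one has $\Lambda_n(x,\cdot)\le2D\alpha$ and $\|\Lambda_n(x,\cdot)-\bP(x,\cdot)\|_{\rm TV}\le C/n$. Moreover, uniformly in $x\in E$, $m<n$ and $l\ge1$,
\[\PP_x^{n+l}(K_m\in\cdot\,,\,N_n=1)=\big(1+O(\vartheta^l+l/n)\big)\gamma_{n,m}.\]
\end{lemma}

\begin{proof}
Under $\PP_x^{n+1}$, the mean measure of $K_n$ is
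\[\bM(x,dy)q_n(y)/q_{n+1}(x)=(1+O(1/n))\bP(x,dy),\]
and $\bP(x,\cdot)\le D\alpha$. The event $\{N_n\ge2\}$ contributes a mass of at most $2Rq_n(x)/q_{n+1}(x)\le C/n$. This proves the first two claims. Consequently,
\begin{equation}\label{line}
\|\Lambda_{n+l-1}\cdots\Lambda_n(x,\cdot)-\alpha_n\|_{\rm TV}\le C(\vartheta^l+l/n),
\end{equation}
and the last claim follows from \eqref{dom}.
\end{proof}

\subsection{The measure $\Pi$}
We now remove the founder to the infinite past. For one type, the reversal of a branching process with respect to its stationary measure goes back to Esty \cite{Es}.

\begin{proposition}[Stationary tree]\label{propPi}
There is a measure $\Pi$ on sequences $(K_m)_{m\ge0}$ in $\cZ$ with the following properties. We write $\mu_m$ for the law of $K_m$, and $\mu=\mu_0$.
\begin{enumerate}
\item[(a)] Read in decreasing order of levels, $(K_m)$ is a Markov chain with the transitions of the reduced process, and $N_n=1$ for all large $n$.
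\item[(b)] $\Pi(\cdot\,,N_n=1)=(1+o(1))\beta n\,\PP_v^n$ on $\sigma(K_{n-1},\dots,K_0)$. In particular, $\mu(B)=\lim_n\beta n\gamma_n(B)$ for all measurable $B\subset\cZ$.
\item[(c)] $\int\mu(dz)\PP_z(Z_1\in\cdot)=\mu$ on $\cZ$, and $\int\mu(dz)\PP_z(Z_1=0)=1$.
\item[(d)] $\mu_m$ is the $q_m$-thinning of $\mu$, restricted to $\cZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a large $n_0$. Divide the measures $\alpha\Lambda_{L-1}\cdots\Lambda_n$, $n_0\le n<L$, by the mass of the one with $n=n_0$. By Lemma~\ref{lemmix}, their densities with respect to $\alpha$ are bounded uniformly in $L$ for each $n$. Weak compactness in $L^2(\alpha)$ and a diagonal argument produce finite non-zero measures $b_n$ with $b_{n+1}\Lambda_n=b_n$. Then $b_{n+1}(E)\sim b_n(E)$, and $b_n/b_n(E)\to\alpha$ in total variation by \eqref{line}.

To normalise, put $g_n(x)=\PP_x^n(Z_{n+1}=0)$ and $e_n=\la{b_n}{g_n}$. By (A2) and \eqref{qn}, $g_n\le C/n$ and $\la{\alpha_n}{g_n}\sim1/(\beta n)$. So $e_n\sim b_n(E)/(\beta n)$. Splitting $g_{n+1}(x)=\EE_x^{n+1}[g_n^{K_n}]$ according to whether $N_n=1$, we obtain
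\[e_n\le e_{n+1}\le e_n+Cb_{n+1}(E)n^{-3}\le(1+Cn^{-2})e_n.\]
Hence $e_n$ has a finite positive limit, which we scale to be $1$. Then $b_n(E)\sim\beta n$.

Let $\Pi_n$ be the law of $(K_n,\dots,K_0)$ under $\int b_n(dx)\PP_x^n$. The restriction of $\Pi_{n+1}$ to $\{N_n=1\}$ projects onto $\Pi_n$. Apply Kolmogorov's extension theorem on each of the increasing sets $\{N_n=1\}$. This gives a measure $\Pi$ on their union whose restriction to $\{N_n=1\}$ projects onto $\Pi_n$. Now (a) is clear, (b) follows from \eqref{dom}, and the second part of (c) says that $e_n\to1$.

Finally, (A2) shows that on $\cZ$, uniformly in $k\ge1$,
\[\int\frac{b_n(dx)}{q_n(x)}\PP_x(Z_k\in\cdot)=(1+o(1))\frac{\beta n}{\bq_n}\PP_v(Z_k\in\cdot).\]
For $k=n-m$ with fixed $m\in\mathbb Z$, the right-hand side equals $(1+o(1))\Pi(K_0\in\cdot\,,N_k=1)$, and the latter measures increase to $\mu$. Taking $m=-1$ gives the first part of (c), and taking $m\ge0$ gives (d).
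\end{proof}

By (c), the functional $\Phi(s)=\int s^z\mu(dz)$ satisfies the Abel equation
\begin{equation}\label{abel}
\Phi(f_n(s))=\Phi(s)+n,\qquad\text{so that}\qquad\Phi(1-q_n)=n.
\end{equation}
Squeezing $w_n$ between two of the functions $q_k$, we see that for $\lambda>0$
\begin{equation}\label{squeeze}
\|w_n/\bq_n-\lambda u\|\to0\quad\Longrightarrow\quad\Phi(1-w_n)\sim\lambda^{-\beta}n.
\end{equation}
Define positive numbers $c_l$ by $\phi(t)=(1-t)^{-\beta}-1=\sum_{l\ge1}c_lt^l$.

\begin{lemma}\label{lemPi}
\begin{enumerate}
\item[(a)] For large $m$ and all $j\ge1$, both $\Pi(N_m\le j)$ and $\mu(z:\bq_m\la zu\le j)$ are at most $Cmj$.
\item[(b)] For fixed $l$ and $n\to\infty$, uniformly in $m<n$,
\[\Pi(K_m\in\cdot\,,\,N_n=l)=(1+o(1))\,c_l\,n\,\gamma_{n,m}^{*l}.\]
\item[(c)] Fix $k_0$. For large $m$ and all $n>m$, one has $\Pi(N_n\ge2\mid K_m)\le Cm/n$ on $\{N_m\le k_0\}$.
\end{enumerate}
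\end{lemma}

By (a) and the monotonicity of $N_m$, every $\mu_m$ is finite on sets of bounded size. So conditioning on $K_m$ makes sense, and $(K_m)$ is also Markov in increasing order of levels.

\begin{proof}
(a) Take $n=C_1mj$ with $C_1$ so large that $q_n\le\min(q_m,\bq_mu)/(2j)$, which is possible by Lemma~\ref{lemq}. Proposition~\ref{propPi}(d) and \eqref{abel} give $\Pi[(1-q_n/q_m)^{K_m}]=n-m$ and $\int(1-q_n)^z\mu(dz)=n$. The integrands are at least $1/2$ on the two sets in question.

(b) For $0\le t<1$, \eqref{squeeze} gives
\[n^{-1}\Pi[t^{N_n}]=n^{-1}\Phi(1-(1-t)q_n)-1\to\phi(t).\]
Hence $\Pi(N_n=l)\sim c_ln$, and likewise $\Pi(N_{n'}=l)\sim c_ln$ for $n'=n+\lceil\sqrt n\rceil$. By \eqref{line}, $l$ lines started at level $n'$ reach level $n$ without branching and with independent $\alpha_n$-distributed types, up to an error $o(1)$ in total variation. This accounts for all of $\Pi(N_n=l)$ except $o(n)$. Given any $l$ types at level $n$, the law of $K_m$ is at most $(2D)^l\gamma_{n,m}^{*l}$ by \eqref{dom}. The claim follows.

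(c) On $\{|z|\le k_0\}$, part (b) gives $\mu_m\asymp m\sum_{l\le k_0}\gamma_{m+1,m}^{*l}$. Higher convolution powers vanish on this set, so $\mu_m^{*l}\le Cm^{l-1}\mu_m$ there. Part (b) also gives $\gamma_{n,m}\le C\mu_m/n$. Thus, on the same set and for $2\le l\le k_0$,
\[\Pi(K_m\in\cdot\,,N_n=l)\le Cn^{1-l}\mu_m^{*l}\le C(m/n)^{l-1}\mu_m.\qedhere\]
\end{proof}

\section{A local limit theorem}\label{secllt}

A surviving generation $n$ has a size of order $1/\bq_n$, which is equivalent to $Qn$ for finite variance. Fix any $A>0$, let
\[\cZ_n=\{z\in\cZ:|z|\le A/\bq_n\},\]
and define $\kappa_j$ by $1-(1+y)^{-1/\beta}=\sum_{j\ge1}\kappa_jy^j$. For $\beta=1$, we have $\kappa_j=(-1)^{j-1}$.

\begin{theorem}\label{main}
As $n\to\infty$,
\begin{equation}\label{llt}
\PP_x(Z_n\in B)\sim u(x)\,\bq_n\sum_{j\ge1}\kappa_j\frac{\mu^{*j}(B)}{n^j},
\end{equation}
uniformly in $x\in E$ and in all measurable $B\subset\cZ_n$ with $\mu(B)>0$. Moreover, for large $n$, all $j\ge1$ and all such $x$ and $B$,
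\begin{equation}\label{bounds}
\PP_x(Z_n\in B)\asymp\frac{u(x)\bq_n}{n}\mu(B)\qquad\text{and}\qquad\frac{\mu^{*j}(B)}{n^{j-1}}\le C4^{-j}\mu(B).
\end{equation}
\end{theorem}

\begin{remark}
If $\mu(B)=0$, the left-hand side of \eqref{llt} vanishes for large $n$ by \eqref{dom} and Proposition~\ref{propPi}(b). For finite $E$ and a fixed state, only the term $j=1$ matters, and we recover the ratio limit of \cite{Na}. The point of the theorem is that $B$ may depend on $n$ in any way, with no lower bound on $\mu(B)$.
\end{remark}

The proof consists of a bound on the number of ancestors (Section~\ref{secanc}) and an inversion (Section~\ref{secinv}). We first show how the theorem leads to the classical exponential form. For one type, the following statement is the result of \cite{NW}.

\begin{proposition}[Population size]\label{count}
Assume finite variance, and that the integers $k$ with $\omega_k=\mu(|z|=k)>0$ have greatest common divisor $1$. Then $\omega_k\to1/Q$. If $k,n\to\infty$ with $k=O(n)$, then, uniformly in $x$,
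\[\PP_x(|Z_n|=k)\sim\frac{u(x)}{Q^2n^2}e^{-k/(Qn)}.\]
\end{proposition}

\begin{proof}
The first claim implies $\mu^{*j}(|z|=k)\sim Q^{-j}k^{j-1}/(j-1)!$. The second then follows from \eqref{llt}, with dominated convergence justified by \eqref{bounds}.

For the first claim, put $\Psi(s)=\sum_k\omega_ks^k=\Phi(f_n(s\one))-n$. By \eqref{ops} and dominated convergence, $\|T^l(t\one)-t\bM^l\one\|=o(t)$ as $t\downarrow0$ for fixed $l$. Also $\|\bM^l\one-u\|\to0$. Letting $l$ grow slowly, \eqref{squeeze} gives $\Psi(1-t)\sim1/(Qt)$. Therefore $n^{-1}\sum_k\omega_k\delta_{k/n}$ converges vaguely to $1/Q$ times Lebesgue measure on $[0,\infty)$. By Vitali's theorem, $k^{-2}\Psi'(e^{-\zeta/k})\to1/(Q\zeta^2)$ for $\Re\zeta>0$.

Now let $s=e^{-\zeta}$ with $0<\Re\zeta\le1$ and $|\Im\zeta|\le\pi$, and let $n=\max(n_1,\lceil1/|\zeta|\rceil)$ with $n_1$ large. By \eqref{bounds},
\[1-|f_n(s\one)(x)|^2\ge\PP_x(Z_n=0)\,\EE_x[1-\Re s^{|Z_n|}]\ge c\,q_n(x)\,\frac1n\sum_{k\le n}\omega_k(1-\Re s^k).\]
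The last average is bounded away from $0$. For $|\zeta|\le1/n_1$ this follows from the vague convergence, since $1\le n|\zeta|\le2$. For other $\zeta$ it follows from the condition on the divisor and compactness. Hence $|f_n(s\one)|\le1-cq_n$. Moreover, $|\partial_sf_n(s\one)|\le\bM^n\one\le Du$. By positivity of $\mu$ and convexity,
\[|\Psi'(s)|\le D\,\partial_t\Phi(1-cq_n+tu)\big|_{t=0}\le Cn\,\Phi(1-cq_n/2)\le Cn^2\le C|\zeta|^{-2}.\]
With $s=e^{-(1-\ii\tau)/k}$, Cauchy's formula and dominated convergence yield
\[\omega_k=\frac1{2\pi}\int_{-\pi k}^{\pi k}\frac{\Psi'(s)s^{1-k}}{k^2}\,d\tau\to\frac1{2\pi Q}\int_{\mathbb R}\frac{e^{1-\ii\tau}}{(1-\ii\tau)^2}\,d\tau=\frac1Q.\qedhere\]
\end{proof}

\subsection{The number of ancestors}\label{secanc}

\begin{proposition}[Uniform coalescence]\label{anc}
For all $n\ge m\ge1$ and $\mu$-almost all $z$,
\[\Pi[N_n-1\mid K_0=z]\le C\,\frac mn\,(1+\bq_m|z|).\]
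\end{proposition}

The idea is a dichotomy. Over a short stretch of levels, either many lines merge, or almost all lines run without branching and forget their types. In the second case, conditioning on the present costs so little that a large deviation bound for the unconditioned tree survives it. We prepare the proof with two lemmas.

\begin{lemma}\label{lemL}
For all large $m$ and all large $j$,
\[\Pi(N_m=j)\ge m\exp(-Cj^{1-\beta/4}-Cj/m).\]
\end{lemma}

\begin{proof}
Put $X(z)=\bq_m\la zu$. By Proposition~\ref{propPi}(c),
\[\int\mu(dz)\PP_z(X(Z_m)\le j)=\mu(X\le j)+m.\]
Since $\mu(X\le j)$ is finite, it follows that
\begin{equation}\label{flux}
\int_{X>j}\mu(dz)\,\PP_z(X(Z_m)\le j)\ge m.
\end{equation}
For $\lambda\le1$ and large $m$, we have $(1-\lambda\bq_mu)^z\ge e^{-\lambda(1+\lambda)X(z)}$. Take $\lambda=j^{-2/(2+\beta)}$. For $X(z)>j$, Markov's inequality and \eqref{lower} give
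\[\PP_z(X(Z_m)\le j)\le e^{\lambda(1+\lambda)j-\lambda(1-C\lambda^{\beta/2})X(z)}\le Ce^{-\lambda(X(z)-j)/2}.\]
Now $\lambda j^{1-\beta/4}$ is a positive power of $j$. By Lemma~\ref{lemPi}(a), the region $X>j+j^{1-\beta/4}$ therefore contributes at most $m/2$ to \eqref{flux}. Hence
\[\mu(j<X\le j+j^{1-\beta/4})\ge m/2.\]

For $z$ in this set, the size $S$ of its $q_m$-thinning is a sum of independent Bernoulli variables with parameters at most $1/4$, and $|\EE S-j|\le C(j^{1-\beta/4}+j/m)$. So there is $t\in[1/2,2]$ such that the law of $S$ tilted by $t^S$ has mean $j$. If a sum of independent Bernoulli variables has an integer mean, then this mean is a mode \cite{Da}. The tilted variance is at most $j$, so the tilted probability of $j$ is at least $c/\sqrt j$. By Jensen's inequality,
\[\PP(S=j)\ge\EE[t^{S-j}]\,c/\sqrt j\ge2^{-|\EE S-j|}c/\sqrt j.\]
Proposition~\ref{propPi}(d) completes the proof.
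\end{proof}

Define $a>0$ by $a(1+2/\beta)=\beta/8$. Given $m$ and $k$, we abbreviate
\[\ell=\lceil m^{1/4}\rceil,\qquad m'=m+\ell,\qquad\varrho=\bq_{2m}/\bq_{m'},\qquad\eps=k^{-a}+m^{-a}.\]
Note that $\varrho\to2^{-1/\beta}\le1/2$ as $m\to\infty$.

\begin{lemma}\label{lemstep}
For all large $m$ and all large $k$, one has on $\{N_m=k\}$
\[\Pi\big(N_{m'}\ge(1-m^{-1/2})k,\ N_{2m}\ge(1+\eps)\varrho k\ \big|\ K_m\big)\le k^{-2}.\]
\end{lemma}

\begin{proof}
We first bound the measure of $H=\{N_{m'}\le k,\ N_{2m}\ge(1+\eps)\varrho k\}$ without conditioning. By \eqref{qn} and \eqref{lower}, for $\lambda\le1/2$,
\[\EE_x^{2m}[(1-\lambda)^{N_{m'}}]=1-\frac{T^{2m-m'}(\lambda q_{m'})(x)}{q_{2m}(x)}\le\exp\Big(-\frac\lambda\varrho\big(1-C\lambda^{\beta/2}-C/m\big)\Big).\]
Choose $\lambda=c\eps^{2/\beta}$ with $c$ small. Given any $i\ge(1+\eps)\varrho k$ individuals at level $2m$, the probability that $N_{m'}\le k$ is at most
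\[\exp\Big(-\frac{\lambda i}\varrho\Big(1-C\lambda^{\beta/2}-\frac Cm-\frac{1+\lambda}{1+\eps}\Big)\Big)\le\exp(-c\eps^{1+2/\beta}i).\]
Summing over $i$ with Lemma~\ref{lemPi}(a), we obtain
\begin{equation}\label{PiH}
\Pi(H)\le m\exp\big(-ck(k^{-\beta/8}+m^{-\beta/8})\big).
\end{equation}

Next, let $B\subset\{|z|=k\}$, let $(1-m^{-1/2})k\le j\le k$, and write $\gamma=\gamma_{m',m}$. Apply Lemma~\ref{lemmix} with $n=m+1$. On populations of size one, each of the measures $\PP_x^{m'}(K_m\in\cdot)$ equals $(1+O(m^{-3/4}))\gamma_{m+1,m}$, and so does their mixture $\gamma$. On such populations, therefore, $\PP_x^{m'}(K_m\in\cdot)\le(1+Cm^{-3/4})\gamma$. On larger populations, we use the bound $2D\gamma$ from \eqref{dom}. If $j$ individuals at level $m'$ produce $k$ individuals at level $m$, then at most $k-j\le km^{-1/2}$ of them produce more than one. Whatever their types,
\begin{equation}\label{up}
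\Pi(H,\ N_{m'}=j,\ K_m\in B)\le\Pi(H)\,e^{Ckm^{-1/2}}\gamma^{*j}(B).
\end{equation}

For a matching lower bound, consider $j$ individuals at level $m'+\ell$ whose lines do not branch before level $m'$. Lemma~\ref{lemmix} with $n=m'$ gives
\begin{equation}\label{low}
\mu_m(B)\ge\Pi(N_{m'+\ell}=j)\,(1-Cm^{-3/4})^j\gamma^{*j}(B).
\end{equation}
The unknown quantity $\gamma^{*j}(B)$ cancels between \eqref{up} and \eqref{low}. By \eqref{PiH} and Lemma~\ref{lemL}, the left-hand side of \eqref{up} is at most
\[\mu_m(B)\exp\big(Ck(k^{-\beta/4}+m^{-1/2})-ck(k^{-\beta/8}+m^{-\beta/8})\big)\le k^{-3}\mu_m(B).\]
It remains to sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{anc}]
Choose $k_0$ and then $m_0$ large. We may assume $n\ge2m_0$, since otherwise the bound $N_n\le|z|$ suffices. Define stopping times for $K_0,K_1,\dots$ as follows. Start with $\tau_0=m_0$. If $\tau_i=m$, let $\tau_{i+1}=m'$ if $N_{m'}<(1-m^{-1/2})N_m$, and $\tau_{i+1}=2m$ otherwise. Put
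\[V_m=\frac{N_m}{\bq_m}\big(1-N_m^{-a/2}\big)\big(1+m^{-a/2}\big).\]

Suppose that $\tau_i=m$ and $N_m=k>k_0$, and consider the ratio $V_{\tau_{i+1}}/V_m$. By \eqref{qn}, $\bq_m/\bq_{m'}=1+O(m^{-3/4})$. If $\tau_{i+1}=m'$, the number of lines has dropped by a fraction of at least $\max(m^{-1/2},1/k)$, so the ratio is at most $1-1/(2k)$. If $\tau_{i+1}=2m$ and $N_{2m}<(1+\eps)\varrho k$, then $N_{2m}\le3k/4$, and the ratio is at most
\[(1+2\eps)(1-ck^{-a/2})(1-cm^{-a/2})\le1-1/(2k).\]
The remaining event has conditional probability at most $k^{-2}$ by Lemma~\ref{lemstep}, and on it the ratio is at most $\bq_m/\bq_{2m}\le C$. So $(V_{\tau_i})_i$ is a supermartingale until $N_{\tau_i}\le k_0$.

Let $\tau$ be the first $\tau_i$ with $N_{\tau_i}\le k_0$ or $\tau_i>n/2$. Then $\tau\le n$, and optional stopping gives $\Pi[V_\tau\mid K_0=z]\le C|z|$. Furthermore,
\[\Pi[N_n-1\mid K_0,\dots,K_\tau]\le C\,\frac\tau n\,N_\tau1_{\{N_\tau\ge2\}}.\]
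This is trivial if $\tau>n/2$, and follows from Lemma~\ref{lemPi}(c) otherwise. Now let $m$ be as in the proposition. If $\tau<m/2$, then $N_\tau\le k_0$, and the right-hand side is at most $Cm/n$. If $\tau\ge m/2$, then $\tau\le Cm\bq_m/\bq_\tau$ by Lemma~\ref{lemq}, and the right-hand side is at most $C(m/n)\bq_mV_\tau$. Taking expectations proves the claim.
\end{proof}

\subsection{Inversion}\label{secinv}

\begin{proposition}[Convolution inequality]\label{conv}
For all $j,m\ge1$,
\[\mu^{*(j+1)}(dz)\le Cm\Big(1+\frac{\bq_m|z|}j\Big)\mu^{*j}(dz)\quad\text{and}\quad\mu^{*(j+1)}(dz)\le\frac{(C|z|)^j}{j!}\mu(dz).\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lemPi}(b), Proposition~\ref{propPi}(b) and monotone convergence,
\[n\,\Pi(K_0\in B,\ N_n=2)\to c_2\beta^{-2}\mu^{*2}(B).\]
Proposition~\ref{anc} therefore gives $\mu^{*2}\le Cm(1+\bq_m|z|)\mu$ and, with $m=1$, also $\mu^{*2}\le C|z|\mu$. Convolve both inequalities with $\mu^{*(j-1)}$, and use that $(|z|\mu)*\mu^{*(j-1)}=(|z|/j)\mu^{*j}$ by symmetry. This gives the first bound, and the second by induction.
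\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{conv} with $m=\lceil\delta n\rceil$, where $\delta$ is so small that $Cm/n\le1/8$ for large $n$. Since $\bq_m|z|$ is bounded on $\cZ_n$, the second bound in \eqref{bounds} follows.

Now take any sequences $x_n\in E$ and $B_n\subset\cZ_n$ with $\mu(B_n)>0$. It suffices to verify the remaining claims along a subsequence of any given subsequence, so we pass to subsequences freely. Put
\[r_j(n)=\frac{\mu^{*j}(B_n)}{n^{j-1}\mu(B_n)}.\]
We may assume $r_j(n)\to r_j$ for all $j$. As $\kappa_j$ grows at most polynomially, the series $\sum_j\kappa_jr_j(n)$ converges to the absolutely convergent series $s=\sum_j\kappa_jr_j$.

Let $m=m(n)$ satisfy $m/n\to\eps\in(0,1]$, and put $\mu^{[l]}=\Pi(K_0\in\cdot\,,N_m=l)$. By Proposition~\ref{anc},
\begin{equation}\label{tight}
\sum_{l>L}\mu^{[l]}\le\frac CL\,\mu\quad\text{on }\cZ_n.
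\end{equation}
So we may assume $\mu^{[l]}(B_n)/\mu(B_n)\to p_l$ for all $l$, with $\sum_lp_l=1$. By Lemma~\ref{lemPi}(b),
\begin{equation}\label{pl}
m\gamma_m^{*l}(B_n)/\mu(B_n)\to p_l/c_l.
\end{equation}
Expand $\mu^{*j}=\sum\mu^{[l_1]}*\dots*\mu^{[l_j]}$. Non-zero parts of populations in $\cZ_n$ again lie in $\cZ_n$. By \eqref{tight}, the terms with some $l_i>L$ therefore contribute at most $(Cj/L)\mu^{*j}(B_n)$. To the finitely many other terms we apply Lemma~\ref{lemPi}(b) and \eqref{pl}. Letting $n$ and then $L$ tend to infinity, we find
\begin{equation}\label{rj}
r_j=\eps^{j-1}\sum_{l\ge1}\frac{p_l}{c_l}\,[t^l]\phi(t)^j,
\end{equation}
where $[t^l]$ extracts the coefficient of $t^l$. By absolute convergence,
\[s=\frac1\eps\sum_{l\ge1}\frac{p_l}{c_l}\,[t^l]h_\eps(t),\qquad\text{where }h_\eps(t)=1-(1+\eps\phi(t))^{-1/\beta}.\]

We use this identity twice. For $\eps=1/2$, all coefficients of
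\[h_\eps'(t)=\eps\big(1-(1-\eps)(1-(1-t)^\beta)\big)^{-1-1/\beta}\]
are positive, so $s>0$. For $\eps=1$, we have $h_1(t)=t$, so $s=p_1/c_1$. By \eqref{pl}, this means that
\begin{equation}\label{gam}
\gamma_m(B_n)\sim s\,\mu(B_n)/n\qquad\text{whenever }m\sim n.
\end{equation}

It remains to replace $v$ by $x_n$. Let $m=n-\lceil\sqrt n\rceil$. By Lemma~\ref{lemmix}, the event $\{K_0\in B_n,\ N_m=1\}$ has probability $(1+o(1))\gamma_m(B_n)$ under both $\PP^n_{x_n}$ and $\PP_v^n$. By \eqref{dom} and \eqref{gam},
\[\PP_{x_n}^n(K_0\in B_n,\ N_m\ge2)\le2D\big(\gamma_n(B_n)-(1+o(1))\gamma_m(B_n)\big)=o(\gamma_n(B_n)).\]
Hence $\PP_{x_n}(Z_n\in B_n)\sim u(x_n)\bq_n\,s\,\mu(B_n)/n$ with $0<s<\infty$. This proves \eqref{llt} and the first part of \eqref{bounds}.
\end{proof}

\section{Sharp asymptotics in all directions}\label{secsharp}

In this section, $E=\{1,\dots,d\}$ and $\bM$ is primitive. We assume that $Q>0$, that $\EE_x[e^{t|Z_1|}]<\infty$ for all $x$ and $t$, and that the support $\mathcal S$ of $\mu$ generates the group $\mathbb Z^d$. Put
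\[G(\theta)=\sum_z\mu(z)e^{\la\theta z},\qquad\Omega=\{\theta\in\mathbb R^d:G(\theta)<\infty\},\qquad I(z)=\sup_{\theta\in\Omega}\la\theta z.\]
The set $\Omega$ is convex. Lemma~\ref{geom} below constructs, from the offspring generating function, an analytic function $\Delta$ with $\Omega=\{\Delta>0\}$ and $G\sim1/\Delta$ at the boundary.

Let $\mathcal C$ be a closed cone that lies, apart from $0$, in the interior of the convex cone generated by $\mathcal S$. We will see that for $0\ne z\in\mathcal C$ the supremum $I(z)$ is attained at a unique point $\theta(z)\in\partial\Omega$. Define $\rho(z)>0$ and a quadratic form $\Sigma(z)$ on $z^\perp$ by
\[z=-\rho(z)\nabla\Delta(\theta(z)),\qquad\Sigma(z)=-\nabla^2\Delta(\theta(z))\big|_{z^\perp}.\]
The functions $I$ and $\rho$ are homogeneous of degree one, and $\Sigma$ depends only on the direction of $z$. We write $|\cdot|_2$ for the Euclidean norm.

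\begin{theorem}\label{sharp}
As $|z|\to\infty$ in $\mathcal C\cap\mathbb Z^d$, and for every fixed $j\ge0$,
\begin{equation}\label{muz}
\mu(z)\sim\frac{\rho(z)}{|z|_2}\,\frac{e^{-I(z)}}{\sqrt{(2\pi\rho(z))^{d-1}\det\Sigma(z)}},\qquad\mu^{*(j+1)}(z)\sim\frac{\rho(z)^j}{j!}\mu(z).
\end{equation}
If in addition $|z|=O(n)$, then
\[\PP_x(Z_n=z)\sim\frac{u(x)}{Qn^2}\,\frac{\rho(z)}{|z|_2}\,\frac{\exp\big(-I(z)-\rho(z)/n\big)}{\sqrt{(2\pi\rho(z))^{d-1}\det\Sigma(z)}}.\]
\end{theorem}

\begin{remark}
The first formula in \eqref{muz} has the shape of the Green function asymptotics of Ney and Spitzer \cite{NS}, and we borrow their device of tilting to a boundary point. Here the boundary is the strong stable manifold of the generating function. The local coordinates used below are of the kind introduced for semi-attractive fixed points by Ueda \cite{Ue} and Hakim \cite{Ha}.
\end{remark}

\begin{lemma}\label{geom}
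There is a function $\Delta$, holomorphic in a complex neighbourhood of $\overline\Omega$ and real at real points, with the following properties.
\begin{enumerate}
\item[(a)] Among real points, $\Omega=\{\Delta>0\}$ and $\partial\Omega=\{\Delta=0\}$. On $\partial\Omega$, all entries of $-\nabla\Delta$ are positive, and $-\nabla^2\Delta$ is positive definite on the tangent space. For each $z\in\mathcal S$, the function $\la\cdot z$ is bounded above on $\Omega$.
\item[(b)] Near $\partial\Omega$, the function $G$ continues holomorphically to $\{\Delta\ne0,\ |\arg\Delta|<3\pi/4\}$. There $\Delta G\to1$ uniformly as $\Delta\to0$.
\item[(c)] $G$ continues holomorphically to a neighbourhood of $\theta+\ii\varphi$ for every $\theta\in\partial\Omega$ and $\varphi\in\mathbb R^d\setminus2\pi\mathbb Z^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\Phi$ converges on the open unit polydisc, which $f_1$ maps into itself. By \eqref{abel}, $\Phi$ continues holomorphically to the open set $\mathcal A$ of all $s\in\mathbb C^d$ whose orbit under $f_1$ enters the polydisc. Let $F(\theta)=\log f_1(e^\theta)$, taken componentwise. Then $G\circ F=G+1$ on $\mathbb R^d$, the value $\infty$ included. Moreover, $F(0)=0$, $F'(0)=\bM$ and $\la v{F(tu)}=t+Qt^2+O(t^3)$.

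\emph{Coordinates near $0$.} Write $\theta\in\mathbb C^d$ as $tu+y$ with $\la vy=0$. Increase $\vartheta<1$ if necessary, and choose a norm in which $\bM$ has norm less than $\vartheta$ on $v^\perp$. On the Banach space of sequences with $\sup_n\vartheta^{-n}|\theta_n|<\infty$, the map
\[(\theta_n)_n\mapsto\big(y_0,(\theta_{n+1}-F(\theta_n))_n\big)\]
is holomorphic near $0$, with invertible derivative at $0$. By the inverse function theorem, the small orbits in this space start on a locally invariant graph $t=h(y)=O(|y|^2)$.

Put $\tilde\xi=Q(h(y)-t)$. By invariance, $\tilde\xi\circ F=J\tilde\xi$ with $J$ holomorphic and $J(0)=1$. Define
\[\xi(\theta)=\tilde\xi(\theta)\prod_{n\ge0}J\big(F^n(h(y)u+y)\big).\]
The product converges geometrically. The function $\xi$ is real at real points, and $\nabla\xi(0)=-Qv$. By construction, $(\xi\circ F)/\xi=1$ on the graph, so $\xi\circ F-\xi$ is divisible by $\xi^2$. Evaluating at $\theta=tu$ identifies the leading coefficient. Near $0$ we thus have
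\begin{equation}\label{normal}
\xi\circ F=\xi-(1+O(|\theta|))\xi^2,\qquad|y\circ F|\le\vartheta|y|+C|\xi|^2.
\end{equation}

\emph{The singularity.} Let $\theta_0$ be small with $\xi_0\ne0$ and $|\arg\xi_0|<3\pi/4$, and let $\theta_n=F^n(\theta_0)$. By \eqref{normal}, $1/\xi_{n+1}=1/\xi_n+1+O(|\theta_n|)$. Since $|1/\xi_0+n|\ge c(1/|\xi_0|+n)$, induction shows that the orbit stays small, with $|\xi_n|\le C|\xi_0|$ and $|y_n|\le\vartheta^n|y_0|+C|\xi_0|^2$. For $n=\lceil2/|\xi_0|\rceil$, it follows that
\[1/\xi_n=1/\xi_0+n+O(1),\qquad\theta_n=-\xi_nu/Q+O(n^{-2}).\]
So $n\xi_n$ lies in a fixed compact subset of the right half-plane. In particular, $\Re\theta_n\le-c/n$ and $e^{\theta_0}\in\mathcal A$.

By \eqref{squeeze} and Vitali's theorem, $n^{-1}G(-\zeta u/(Qn))\to1/\zeta$ locally uniformly for $\Re\zeta>0$. On $\{\Re\theta\le-c/n\}$ we have $G=O(n)$ and $\nabla G=O(n^2)$, so the term $O(n^{-2})$ is harmless. Hence, uniformly as $\xi_0\to0$,
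\begin{equation}\label{pole}
G(\theta_0)=G(\theta_n)-n=1/\xi_n-n+o(n)\sim1/\xi_0.
\end{equation}
Fix an open neighbourhood $U$ of $0$ in which all this holds, and at whose real points $-\nabla\xi>0$ and $\xi\circ F\le\xi$.

\emph{The set $\Omega$.} As $\mu$ is infinite, $\Omega$ contains no $\theta\ge0$. If $\la v\theta>0$, Jensen's inequality gives $F^n(\theta)\ge\bM^n\theta>0$ for large $n$, so $\theta\notin\Omega$. Thus $\la v{F^n(\theta)}\le0$ on $\overline\Omega$. Also $F^n(\theta)\ge\log(1-q_n)$, and therefore $F^n\to0$ uniformly on $\overline\Omega$. For $z\in\mathcal S$ and large $n$, we have $\PP_x(Z_n=z)>0$ by Theorem~\ref{main}, and $\PP_x(Z_n=z)e^{\la\theta z}\le e^{F^n_x(\theta)}$. This proves the last claim in (a).

Choose $k$ so large that $F^n(\overline\Omega)\subset U$ for $n\ge k$, and that under each $\PP_x$ the support of $Z_k$ contains $0$ and generates $\mathbb Z^d$. Put $\Delta=\xi\circ F^k$ on $F^{-k}(U)$. Then (b) follows from \eqref{pole}, and $-\nabla\Delta>0$ at real points.

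On $\overline\Omega$ we have $\Delta\ge0$, since otherwise $\xi(F^n(\theta))$ would decrease from a negative value instead of tending to $0$. If $\Delta(\theta)>0$, then $e^\theta\in\mathcal A$ and $\theta\in\Omega$. If $\Delta(\theta)=0$, then $\theta-t\one\in\Omega$ for $t>0$, and $G(\theta)=\infty$ by \eqref{pole}. This identifies $\Omega$ and $\partial\Omega$. It also shows that $s\in\mathcal A$ whenever $|s|\le e^\theta$ componentwise for some $\theta\in\Omega$.

Let $\theta\in\partial\Omega$ and $\theta'=F^k(\theta)\in\partial\Omega$. For a tangent vector $\varphi\ne0$ at $\theta$,
\[-\nabla^2\Delta(\theta)[\varphi]=\sum_x\big(-\partial_x\xi(\theta')\big)\nabla^2F_x^k(\theta)[\varphi]-\nabla^2\xi(\theta')\big[(F^k)'(\theta)\varphi\big].\]
The sum is positive, because $\nabla^2F_x^k(\theta)$ is the covariance of a tilted law of $Z_k$. The set $\{\xi>0\}\cap U$ lies in the open convex set $\Omega$, which does not contain $\theta'$. So $\xi\le0$ on the tangent plane near $\theta'$, and the last term contributes a non-negative amount. This proves (a).

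Finally, for $\varphi\notin2\pi\mathbb Z^d$ the choice of $k$ gives $|f_k(e^{\theta+\ii\varphi})|<e^{\theta'}$ in every component. Hence $e^{\theta+\ii\varphi}\in\mathcal A$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The sets $\{\theta\in\overline\Omega:\la\theta z\ge0\}$, $0\ne z\in\mathcal C$, contain $0$ and are uniformly bounded. Otherwise, by Lemma~\ref{geom}(a), some limit direction would have a non-positive product with every element of $\mathcal S$, and a non-negative product with an interior point of the cone generated by $\mathcal S$. So $\theta=\theta(z)$ exists and stays in a compact set, and it is unique by the curvature statement in (a). Consequently, $\rho\asymp|z|$ and $\Sigma$ is uniformly positive definite.

Let $\partial=\sum_x\partial_x$ and $w=-\one/|z|+\ii\varphi$. For $j\ge1$, Fourier inversion gives
\begin{equation}\label{fourier}
|z|^d\mu^{*j}(z)e^{I(z)}=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\partial^d(G^j)(\theta+w)\,e^{1-\ii\la\varphi z}\,d\varphi.
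\end{equation}
Fix a small $\delta>0$. By Lemma~\ref{geom}(c), the region $|\varphi|_2>\delta$ contributes $O(1)$. In the remaining region, substitute $\varphi=\tau z/|z|_2^2+\chi/\sqrt\rho$ with $\tau\in\mathbb R$ and $\chi\in z^\perp$. The Jacobian is $|z|_2^{-1}\rho^{-(d-1)/2}$, and Taylor's formula gives
\[\rho\,\Delta(\theta+w)=\big(1-\ii\tau+\tfrac12\Sigma[\chi]\big)\big(1+O(|w|_2)\big).\]
In particular, $|\arg\Delta|\le5\pi/8$. Note that $-\partial\Delta(\theta)=|z|/\rho$. Lemma~\ref{geom}(b) and Cauchy's estimates on discs of radius $c|\Delta|$ show that $\partial^d(G^j)=O(|\Delta|^{-j-d})$ throughout this region, and that
\[\partial^d(G^j)\sim\frac{(j+d-1)!}{(j-1)!}\Big(\frac{|z|}\rho\Big)^d\Delta^{-j-d}\qquad\text{as }w\to0.\]
The function $(1+|\tau|+|\chi|_2^2)^{-j-d}$ is integrable, and
\[\frac1{2\pi}\int_{\mathbb R}\frac{e^{1-\ii\tau}}{(1-\ii\tau+b)^{j+d}}\,d\tau=\frac{e^{-b}}{(j+d-1)!},\qquad b\ge0.\]
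By dominated convergence, the contribution of this region to \eqref{fourier} is equivalent to
\[\frac{|z|^d\rho^j}{(j-1)!\,|z|_2\,\rho^{(d-1)/2}}\,\frac1{(2\pi)^{d-1}}\int_{z^\perp}e^{-\Sigma[\chi]/2}\,d\chi,\]
which tends to infinity. This proves \eqref{muz}. Inserting \eqref{muz} into \eqref{llt} and using \eqref{bounds} gives the last claim.
\end{proof}

\section{The past of an arbitrary population}\label{secpast}

We return to general type spaces. Fix $x\in E$ and any sets $B_n\subset\cZ_n$ with $\mu(B_n)>0$, and let
\[\PP^{(n)}=\PP_x(\cdot\mid Z_n\in B_n).\]
For an individual $i$ in generation $n$, let $\sigma_0(i),\dots,\sigma_n(i)$ be the types along its ancestral line. The first result says that no observation of the present can bias these lines.

\begin{theorem}\label{lines}
Let $g\colon E^k\to\mathbb R$ be bounded and measurable, and let $\bar g$ be its mean over $k$ consecutive states of the stationary retrospective mutation chain. Then, in $\PP^{(n)}$-probability,
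\[\max_i\Big|\frac1n\sum_{t=0}^{n-k}g(\sigma_t(i),\dots,\sigma_{t+k-1}(i))-\bar g\Big|\to0,\]
where the maximum is taken over all of generation $n$.
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1/2)$ and put $m=\lceil\eps n\rceil$. Let $H$ be the event that the corresponding maximum for generation $n-m$ exceeds $\eps$. Off $H$, the maximum for generation $n$ is at most $C\eps+o(1)$. So it suffices to show $\PP^{(n)}(H)\to0$.

As in \cite{BCMW}, we bound $\PP_x(H)$ by the expected number of deviating individuals. By the many-to-one formula, this number is $u(x)\EE[1_{\rm dev}/u(\sigma_{n-m})]$, where $(\sigma_t)$ is the chain with kernel $\bP$. The deviation does not involve $\sigma_{n-m}$, and $\bP(1/u)\le D$. For a uniformly ergodic chain, a fixed deviation of a bounded time average from its stationary mean has exponentially small probability \cite{GO}. Applied to the chain of $k$-blocks, this gives $\PP_x(H)\le Cu(x)e^{-cn}$.

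The conditioning event may be far less likely than this, so we use the reduced tree. Condition on the first $n-m$ generations and on which of their individuals have descendants in the present. Then \eqref{dom} and Lemma~\ref{lemPi}(b) give
\[\PP_x(H,\ N_m\le L,\ Z_n\in B_n)\le\PP_x(H)\sum_{l\le L}(2D)^l\gamma_m^{*l}(B_n)\le C_L\PP_x(H)\frac{\mu(B_n)}n.\]
By \eqref{dom}, Proposition~\ref{propPi}(b) and \eqref{tight},
\[\PP_x(N_m>L,\ Z_n\in B_n)\le\frac{Cq_n(x)}n\Pi(N_m>L,\ K_0\in B_n)\le\frac CL\,\frac{u(x)\bq_n\mu(B_n)}n.\]
Divide by $\PP_x(Z_n\in B_n)$, use \eqref{bounds}, and let $n$ and then $L$ tend to infinity.
\end{proof}

Now assume finite variance. Let $\widehat\PP_x$ be the $h$-transform of \cite{BCMW}, which has density $\la{Z_k}u/u(x)$ with respect to $\PP_x$ on the $\sigma$-field $\mathcal F_k$ generated by the family tree up to generation $k$. The transition density of one half of a $4$-dimensional squared Bessel process is
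\[\mathsf p_t(y,r)=e^{-(y+r)/t}\sum_{k\ge0}\frac{y^kr^{k+1}}{k!\,(k+1)!\,t^{2k+2}}.\]
By \eqref{bounds}, we may assume after passing to a subsequence that the limits $r_j=\lim_n n^{1-j}\mu^{*j}(B_n)/\mu(B_n)$ exist.

\begin{theorem}\label{bridge}
There is a probability measure $\varpi$ with compact support in $[0,\infty)$ whose $j$-th moment is $j!\,r_{j+1}$ for every $j$. Let $\tilde\varpi(dr)$ be the probability measure proportional to $e^{-r}\varpi(dr)$. For $0<t<1$, put
\[g_t(y)=\int\frac{\mathsf p_{1-t}(y,r)}{\mathsf p_1(0,r)}\,\tilde\varpi(dr),\qquad Y_n=\bq_n\la{Z_{\lfloor tn\rfloor}}u,\]
the ratio being defined by continuity at $r=0$. Then the total variation distance between $\PP^{(n)}$ and $g_t(Y_n)\widehat\PP_x$ on $\mathcal F_{\lfloor tn\rfloor}$ tends to $0$.
\end{theorem}

\begin{proof}
Let $m/n\to\eps\in(0,1]$, and let $L_\eps$ have a subsequential limit law $(p_l)$ as in \eqref{pl}. Since $\beta=1$, we have $c_l=1$, and \eqref{rj} reads
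\[r_{j+1}=\eps^j\,\EE\binom{L_\eps-1}j.\]
As $\eps\to0$, the moments of $\eps(L_\eps-1)$ therefore converge to $j!\,r_{j+1}$. These numbers are at most $C^j$ by Proposition~\ref{conv}, so $\varpi$ exists. Comparing factorial moments shows that $L_\eps-1$ is mixed Poisson with parameter $r/\eps$, where $r$ has law $\varpi$. In particular, $(p_l)$ depends only on $\eps$. Theorem~\ref{main} now gives
\begin{equation}\label{mixed}
\PP_x(Z_n\in B_n)\sim\frac{u(x)\bq_n\mu(B_n)}n\int e^{-r}\varpi(dr).
\end{equation}

Take $m=n-\lfloor tn\rfloor$ and $\eps=1-t$. Let $z_n$ be any populations with $\bq_n\la{z_n}u\to y\in(0,\infty)$. The size of the $q_m$-thinning of $z_n$ is asymptotically Poisson with mean $y/\eps$. By Lemma~\ref{lemmix}, the law of the descendants of each retained individual is at least $(1-o(1))\gamma_{m-\lceil\sqrt m\rceil}$. So \eqref{pl} and Fatou's lemma yield
\[\liminf_n\frac{n\,\PP_{z_n}(Z_m\in B_n)}{\mu(B_n)}\ge\sum_{l\ge1}e^{-y/\eps}\frac{(y/\eps)^l}{l!}\,\frac{p_l}\eps=y\int\frac{\mathsf p_\eps(y,r)}r\,\varpi(dr).\]
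Combine this with \eqref{mixed} and $\mathsf p_1(0,r)=re^{-r}$. The density $h_n$ of $\PP^{(n)}$ with respect to $\widehat\PP_x$ on $\mathcal F_{\lfloor tn\rfloor}$ then satisfies $h_n\ge g_t(Y_n)-o(1)$, uniformly while $Y_n$ stays in a compact subset of $(0,\infty)$.

For $\lambda>0$, squeezing between the functions $q_k$ gives
\[\EE_x[1-e^{-\lambda Y_n}]=T^{\lfloor tn\rfloor}(1-e^{-\lambda\bq_nu})(x)\sim u(x)\bq_n\frac\lambda{1+\lambda t}.\]
By concavity we may differentiate in $\lambda$, so $\widehat\EE_x[e^{-\lambda Y_n}]\to(1+\lambda t)^{-2}$. Thus $Y_n$ has the limiting density $\mathsf p_t(0,\cdot)$ under $\widehat\PP_x$. As $g_t$ is bounded and continuous, $\widehat\EE_x[(g_t(Y_n)-h_n)^+]\to0$. By the Chapman--Kolmogorov equation, $\widehat\EE_x[g_t(Y_n)]\to1=\widehat\EE_x[h_n]$. Together, these imply $\widehat\EE_x|g_t(Y_n)-h_n|\to0$.
\end{proof}

\begin{remark}
Theorem~\ref{bridge} transfers limit theorems from $\widehat\PP_x$ to $\PP^{(n)}$. In the setting of the functional limit theorem \cite[Thm.~3.1]{BCMW}, the process $(Z_{\lfloor sn\rfloor}/(Qn))_{s\le t}$ converges under $\PP^{(n)}$ to $v$ times a bridge of the diffusion $\mathsf p$. The bridge starts at $0$, and its endpoint at time $1$ has law $\tilde\varpi$. An arbitrary present thus acts on the distant past through a single real random variable.
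\end{remark}

\begin{remark}
Under the assumptions of Section~\ref{secsharp}, let $B_n=\{z_n\}$ with $z_n\in\mathcal C$ and $\rho(z_n)/n\to r>0$. Then $\tilde\varpi=\delta_r$ by \eqref{muz}, so $Q\rho(z)$ is the size of the population from which $z$ has arisen. It equals $\la zu$ when $z$ is parallel to $v$, but not in general.

For instance, let two types share the offspring generating function $g(s)=\frac18(1+s_1)^2+\frac12s_2$, so that $u=\one$. Then $F(\theta)=\log g(e^\theta)\one$, the boundary of $\Omega$ is $\{g(e^\theta)=1\}$, and $z=Q\rho(z)\nabla_\theta g(e^\theta)$ at $\theta=\theta(z)$. At $e^\theta=(1/3,14/9)$ this gradient is $(1/9,7/9)$. A population observed with type ratio $1:7$ therefore descends from one that was larger by the factor $9/8$.
\end{remark}

\end{document}
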